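\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bG}{\pmb{\Gamma}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Bers}{\overline{\beta}}
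\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Bers Slices over Locally Connected Julia Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any anti-polynomial of degree $d$ with connected and locally connected Julia set. We prove that a group in the closure of the Bers slice of the ideal $(d+1)$-gon reflection group can be conformally mated with $p$ if and only if an explicit finite graph has no cycle. The resulting Schwarz reflection maps depend continuously and injectively on the group. The construction also applies, without local connectivity, to every anti-polynomial with connected Julia set and no irrationally neutral cycle, and to every map in the Tricorn.
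\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bers' simultaneous uniformization theorem \cite{Ber60} joins two Fuchsian groups along a circle, and the mating construction of Douady and Hubbard joins two polynomials along their Julia sets. Bullett and Penrose \cite{BP94} discovered that a group can also be joined to a polynomial. In the anti-holomorphic setting, such hybrids are realized by Schwarz reflection maps of quadrature domains \cite{LLMM18}. The relevant groups are the \emph{necklace groups}, generated by reflections in a closed chain of $d+1$ tangent circles. Suitably normalized, they form the closure $\Bers$ of the Bers slice $\beta$ of the regular ideal $(d+1)$-gon group. On the boundary of the slice, some non-consecutive circles touch.

Lazebnik, Makarov and Mukherjee \cite{LMM22} mated each group in $\Bers$ with $\overline z^d$. They showed that these matings form a homeomorphic copy of $\Bers$, namely the family $\Sigma_d^*$ of univalent rational maps. Our aim is to replace $\overline z^d$ by a general anti-polynomial $p$. The circle homeomorphism that glues the two systems turns repelling points into parabolic ones, so it is not quasisymmetric. For a boundary group, one must also collapse infinitely many arcs.

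Earlier work overcomes these difficulties when $p$ has some expansion or rigidity. Lyubich, Merenkov, Mukherjee and Ntalampekos \cite{LMMN20} proved that a postcritically finite hyperbolic anti-polynomial can be conformally mated with a necklace group whenever the topological mating is a sphere. Luo, Lyubich and Mukherjee \cite{LLM24} mated the ideal polygon group with the anti-polynomials with connected Julia set that are geometrically finite, or periodically repelling and finitely renormalizable. For the remaining periodically repelling maps they obtained a combinatorial mating. The recent mating theorem of Luo, Mj and Mukherjee \cite{LMjM26} also assumes hyperbolicity when the group has cusps. For holomorphic quadratic polynomials there are related results of Bullett and Ha\"issinsky \cite{BH07} and of Petersen and Roesch \cite{PR21}.

We remove all such assumptions in the setting where the topological mating is defined, that of locally connected Julia sets. The only obstruction is recorded by a finite graph. Let $q$ be a point where two non-consecutive circles of $\Gamma$ touch, or the reflection of such a point in one of the other $d-1$ circles. The gluing assigns to $q$ two external rays of $p$, and we join their landing points by an edge. These edges form a graph $\cG(p,\Gamma)$, possibly with loops and multiple edges. Put
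\[
\cU_p:=\{\Gamma\in\Bers:\ \cG(p,\Gamma)\text{ has no cycle}\}.
\]
This is an open set, since a small perturbation creates no new tangency, and it contains $\beta$.

\begin{thmx}\label{thmA}
Let $p$ be a monic anti-polynomial of degree $d\geq2$ with connected and locally connected Julia set.
\begin{enumerate}
\item A group $\Gamma\in\Bers$ can be conformally mated with $p$ if and only if $\Gamma\in\cU_p$.
\item The matings $\sigma_\Gamma$ can be chosen so that $\Gamma\mapsto\sigma_\Gamma$ is continuous and injective on $\cU_p$.
\end{enumerate}
\end{thmx}

If the Julia set is a Jordan curve, then $\cU_p=\Bers$, and the matings form a homeomorphic copy of the whole Bers compactification. For $p=\overline z^d$ this is the embedding of \cite{LMM22}; we do not reprove the description of its image. In general, Theorem~\ref{thmA} allows infinitely renormalizable maps, Siegel disks, and arbitrary critical recurrence.

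Conformal mating can also be defined without local connectivity (Definition~\ref{def_mating}), and our construction covers much of that case.

\begin{thmx}\label{thmB}
Let $p$ be a monic anti-polynomial of degree $d\geq 2$ with connected Julia set. Suppose that $p$ has no irrationally neutral cycle, or that $d=2$. Then every $\Gamma\in\cU_p$ can be conformally mated with $p$, and the matings can be chosen to depend continuously and injectively on $\Gamma$.
\end{thmx}

In particular, every periodically repelling map with connected Julia set has a conformal mating with the ideal polygon group, and so does every map in the Tricorn. One would like to have this for every connected Julia set, and we do not obtain that. The case left open is that of maps of degree $d\geq3$ which have both an irrationally neutral cycle and a non-locally connected Julia set. Theorem~\ref{thmC} reduces it to a property of $p$ alone, which we call \emph{tameness}. We also make no claim that conformal matings are unique.

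We approximate the conformal structure of the mating by bounded structures, and prove that the integrating maps converge. This is the scheme of pinching theory \cite{HT04,CT18}, where equicontinuity comes from a hyperbolicity assumption. Here critical orbits may accumulate on the very points that are to become parabolic. We show that the region of large dilatation can nevertheless be covered by small cores inside pullbacks of bounded degree of two fixed domains. These pullbacks contain disjoint portions of the basin of infinity of definite relative size. An extremal length estimate then bounds one capacity $\lambda_n$ in terms of itself, $\lambda_n\leq \mathrm{const}+\lambda_n/2$, and this bound gives equicontinuity.

Several ingredients are adapted from other work. The sector model in Lemma~\ref{lem_H} follows Ha\"issinsky's parabolic surgery \cite{Hai98}. Nice neighborhoods are built by Rivera-Letelier's method \cite{RL07}, and the degree bound for first entries is familiar from puzzle theory. Lemma~\ref{lem_shortcut} combines Schramm's transboundary extremal length \cite{Sch95} with Bojarski's maximal function argument \cite{Boj88}. Self-improving bounds of a similar flavor appear in \cite{Kah98,CT18}.

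Section~\ref{sec_prelim} contains the definitions and the extremal length estimate. In Section~\ref{sec_model} we place the conformal structure of the mating on the dynamical plane of $p$. Section~\ref{sec_pullbacks} constructs the covering, and Section~\ref{sec_convergence} proves convergence. In Section~\ref{sec_mating} we obtain the matings for tame maps. Section~\ref{sec_tame} verifies tameness, using theorems of Blokh--Oversteegen, Kiwi and Dudko--Lyubich, and completes the proofs of Theorems~\ref{thmA} and~\ref{thmB}.

\section{Preliminaries}\label{sec_prelim}

\begin{notation}
Throughout, $p$ is a monic anti-polynomial of degree $d\geq 2$ with connected Julia set $\cJ$, filled Julia set $\cK$ and basin of infinity $\cB$. Its Green function is $G$, and $\phi_p:\Ch\setminus\overline\D\to\cB$ is the B\"ottcher coordinate tangent to the identity at $\infty$. A \emph{pullback} of an open set $O$ of \emph{order} $k\geq0$ is a component $W$ of $p^{-k}(O)$, and its \emph{degree} is that of $p^k|_W$. Critical points are always finite critical points.
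\end{notation}

\subsection{Reflection Groups and the Bers Slice}

Let $\bC_1,\dots,\bC_{d+1}$ be the circles orthogonal to $\T$ through consecutive $(d+1)$-st roots of unity. The reflections $\rho_i$ in these circles generate a group $\bG$, and the circles bound an ideal polygon $\bT$, which we take to be closed in $\D$.

An element of $\Bers$ is a group $\Gamma$ together with generating reflections $r_i$ in labeled circles $C_1,\dots,C_{d+1}$. The circles have disjoint interiors, consecutive ones are tangent, and all are visible from $\infty$. Let $T(\Gamma)$ be the closure of the bounded part of the region outside the circles. Tangency points of consecutive circles are its \emph{cusps}. The other tangency points are its \emph{double points}, and there are none if $\Gamma\in\beta$.

Let $\cK(\Gamma)$ be the complement of the unbounded component of the domain of discontinuity. Its interior is tiled by the translates of $T(\Gamma)$ with their vertices (cusps and double points) removed. The map $\rho_\Gamma$ equals $r_i$ on the closed disk bounded by $C_i$, and we write $\pmb\rho:=\rho_{\bG}$.

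If $C_i\cap C_j$ is a double point, we call the common perpendicular of $\bC_i$ and $\bC_j$ in $\D$ an \emph{axis} of $\Gamma$. The $\bG$-translates of the axes are the \emph{leaves}; they have pairwise disjoint closures. We use the following facts from \cite[\S\S2.2, 3, 4.4]{LMM22}.
\begin{itemize}
\item[(F1)] $\Bers$ is compact. If there is a label-preserving homeomorphism $T(\Gamma)\to T(\Gamma')$ that is conformal in the interior, then $\Gamma=\Gamma'$.
\item[(F2)] There is a homeomorphism $\cE_d$ of $\T$ that fixes the $(d+1)$-st roots of unity and conjugates $\pmb\rho$ to $\overline z^d$.
\item[(F3)] There is an equivariant continuous map $\phi_\Gamma$ from $\T$ onto the limit set of $\Gamma$. It identifies two distinct points exactly when they are the ends of a leaf.
\end{itemize}

\subsection{Conformal Mating}

For $t\in\T$, let $L(t)$ be the landing point of the ray $\{\phi_p(r\overline{\cE_d(t)}):r>1\}$, if it lands. It does land when $\phi_\Gamma(t)$ is a vertex of a tile, since the ray is then eventually periodic. Let $\sim$ be the equivalence relation on $\cK$ generated by $L(t)\sim L(t')$, where $t,t'$ are the ends of a leaf. The edges of $\cG(p,\Gamma)$ are the pairs $\{L(t),L(t')\}$ given by the axes and by their images under the generators.

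\begin{definition}\label{def_mating}
A \emph{conformal mating} of $\Gamma$ with $p$ consists of a continuous map $\psi_p:\cK\to\Ch$, conformal on $\Int\cK$, and a conformal bijection $\psi_\Gamma:\Int\cK(\Gamma)\to\Ch\setminus\psi_p(\cK)$, with the following properties.
\begin{enumerate}
\item $\psi_p(z)=\psi_p(z')$ if and only if $z\sim z'$.
\item $\psi_\Gamma$ extends continuously to each closed tile, and $\psi_\Gamma(\phi_\Gamma(t))=\psi_p(L(t))$ whenever $\phi_\Gamma(t)$ is a vertex. If $\cJ$ is locally connected, we require that $\psi_\Gamma$ extend continuously to $\cK(\Gamma)$ and that this identity hold for all $t\in\T$.
\item Let $\Omega:=\Ch\setminus\psi_\Gamma(T(\Gamma))$. There is a continuous map $\sigma:\overline\Omega\to\Ch$, anti-meromorphic in $\Omega$, with $\sigma\circ\psi_p=\psi_p\circ p$ on $\cK$ and $\sigma\circ\psi_\Gamma=\psi_\Gamma\circ\rho_\Gamma$ off $\Int T(\Gamma)$.
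\end{enumerate}
\end{definition}

For locally connected $\cJ$ this is the notion used in \cite{LMM22,LMMN20}. The map $\sigma$ fixes $\partial\Omega$ pointwise, so it is the Schwarz reflection of $\Omega$. We regard a mating as the map $\sigma$ together with the labeled \emph{sides} $\psi_\Gamma(C_i\cap T(\Gamma))$. Convergence of matings means Hausdorff convergence of the graphs and of the sides.

Let $F_0$ be the set of landing points of the rays fixed by $p^2$. These are repelling or parabolic fixed points of $p^2$, and every ray that lands at one of them is fixed by $p^2$ \cite[\S18]{Mil06}. Let $F_k$ be the finite set of points that first reach $F_0$ after exactly $k$ steps.

\begin{definition}\label{def_tame}
The map $p$ is \emph{tame} if there are $N\geq1$ and a neighborhood $O$ of $F_N$ such that any pullbacks $W_i$ of $O$ with $\dist(W_i,F_0)\to0$ satisfy $\diam W_i\to0$.
\end{definition}

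The property persists if $O$ is made smaller, or if $(N,O)$ is replaced by $(N+1,p^{-1}(O))$.

\subsection{Capacity and Sparse Families}

Let $\Psi$ be a quasiconformal homeomorphism of $\Ch$, and let $A\subset B$. We write $\cp_\Psi(A,B)$ for the modulus of the family of curves joining $\Psi(A)$ to $\Ch\setminus\Psi(B)$, and omit $\Psi$ when it is the identity. This quantity is subadditive in $A$ and obeys two standard rules (see \cite{LV73} for background).
\begin{itemize}
\item \emph{Series law.} If $A_1\subset B_1\subset A_2\subset\dots\subset A_m\subset B_m$, then $\cp_\Psi(A_1,B_m)\leq\frac1m\max_j\cp_\Psi(A_j,B_j)$.
\item \emph{Pullback law.} If $f:B'\to B$ is a proper holomorphic or anti-holomorphic map of degree at most $D$, then $\cp(f^{-1}(A),B')\leq D\cp(A,B)$.
\end{itemize}
We write $\cD_\mu(u;S)$ for the Dirichlet integral of $u$ over $S$ in the conformal structure given by a Beltrami coefficient $\mu$, and $\cD_\Psi$ when $\mu$ is the coefficient of $\Psi$.

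\begin{definition}
A family $\cF$ of domains in a bounded part of $\C$ is \emph{$\kappa$-sparse} if there are pairwise disjoint measurable sets $Q_W\subset W$, $W\in\cF$, with $\area Q_W\geq\kappa(\diam W)^2$. For $W\in\cF$, let $g_W$ be the number of members that meet $W$ and have diameter at least $\diam W$.
\end{definition}

For each $\varepsilon>0$, a sparse family has only finitely many members of diameter greater than $\varepsilon$.

\begin{lem}\label{lem_sparse}
Let $\cF$ be $\kappa$-sparse, and let $\cF'\subset\cF$. If a disk $\Delta$ contains every member of $\cF$ that meets a member of $\cF'$, then
\[
\sum_{W\in\cF'}g_W^2(\diam W)^2\leq \mathrm{const}(\kappa)\area\Delta .
\]
\end{lem}

\begin{proof}
For each member $W\subset\Delta$, let $\Delta_W$ be a disk of radius $2\diam W$ centered in $W$. Let $M$ be the sum of the indicator functions of these disks. Then $g_W\leq M$ on $Q_W$ for $W\in\cF'$, so the sum in question is at most $\kappa^{-1}\int M^2$. If $\varphi\geq0$ has uncentered maximal function $\varphi^*$, then
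\[
\int M\varphi\leq\sum_W\area(\Delta_W)\inf_{Q_W}\varphi^*\leq\frac{4\pi}{\kappa}\int_\Delta\varphi^*\leq \mathrm{const}(\kappa)(\area\Delta)^{1/2}\|\varphi\|_2 .
\]
The lemma follows by duality.
\end{proof}

The next lemma estimates a capacity with no information on the dilatation inside certain \emph{cores}, other than their own capacities.

\begin{lem}\label{lem_shortcut}
Let $u:\Ch\to[0,1]$ be Lipschitz, with $u=1$ on $A$ and $u=0$ off $B$. Consider finitely many sparse families $\cF$, no member of which meets both $A$ and $\Ch\setminus B$. Choose a Borel set $W^\circ\subset W$ in each member, and let $S$ be the complement of the union of these sets. Then for every quasiconformal $\Psi$,
\[
\cp_\Psi(A,B)^{1/2}\leq\cD_\Psi(u;S)^{1/2}+\sum_{\cF}\Big(2\sum_{W\in\cF}g_W^2\,(\osc_Wu)^2\,\cp_\Psi(W^\circ,W)\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Put $v=u\circ\Psi^{-1}$. Let $\varrho_W$ be a metric supported in $\Psi(W)$ that is admissible for $\cp_\Psi(W^\circ,W)$, and set
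\[
\varrho=|\nabla v|\,\mathbf 1_{\Psi(S)}+\sum_W(\osc_Wu)\,\varrho_W .
\]
By Fuglede's theorem, outside a family of modulus zero, $v$ is absolutely continuous along curves with derivative at most $|\nabla v|$. Let $\gamma$ be such a curve joining $\Psi(A)$ to $\Ch\setminus\Psi(B)$. The interval $[0,1]$ is covered by $v(\gamma\cap\Psi(S))$ and by the sets $u(W^\circ)$ for which $\gamma$ meets $\Psi(W^\circ)$. The first set has measure at most $\int_{\gamma\cap\Psi(S)}|\nabla v|$. Each of the others has measure at most $\osc_Wu\leq(\osc_Wu)\int_\gamma\varrho_W$, since $\gamma$ leaves $\Psi(W)$. Thus $\int_\gamma\varrho\geq1$.

List the members of one family that contain a given point in order of decreasing diameter. The $m$-th has $g_W\geq m$, so $\sum g_W^{-2}\leq2$ over these members. By Cauchy--Schwarz, $(\sum_{\cF}(\osc_Wu)\varrho_W)^2\leq2\sum_{\cF}g_W^2(\osc_Wu)^2\varrho_W^2$ pointwise. Now take $L^2$ norms and the infimum over the $\varrho_W$.
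\end{proof}

\section{A Topological Model for the Mating}\label{sec_model}

In this section we fix $\Gamma\in\Bers$ and transport the conformal structure of $\cK(\Gamma)$ to $\cB$. We do this in two steps, passing through the disk $\D$ with its $\bG$-action.

\subsection{Thin Parts and Pinching}

At a cusp or double point $q$ of $T(\Gamma)$, take a M\"obius coordinate $w$ that sends $q$ to $\infty$, the two circles through $q$ to the lines $\im w=\pm\frac12$, and $\infty$ to the imaginary axis. At a cusp, choose the sign so that $\re w\to+\infty$ in $T(\Gamma)$. Consider the half-strips $|\im w|\leq\frac12$ with $\re w\geq s$ at the cusps, and with $\pm\re w\geq s$ at the double points. By compactness of $\Bers$, for $s$ large and independent of $\Gamma$, they are disjoint subsets of $T(\Gamma)$ and meet no third circle.

For the group $\bG$, the half-planes $\re w\geq s$ are horodisks. Around the common perpendicular of any two non-consecutive circles $\bC_i,\bC_j$, fix a narrow \emph{band}. It has rescaled Fermi coordinates $(x,y)\in\mathbb R\times[-1,1]$, in which $\rho_i$ and $\rho_j$ act by $x\mapsto\pm1-x$.

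The \emph{thin parts} are the $\bG$-translates of the horodisks and of the bands around the axes of $\Gamma$. For $s$ large and the bands narrow, they are pairwise disjoint, and only the untranslated ones meet $\bT$. We say that these have \emph{level} $0$. Any other thin part is mapped by $\pmb\rho$ onto a thin part, and its level is the number of steps needed to reach level $0$. A leaf has the level of its band.

We define $\pi_\Gamma:\bT\to T(\Gamma)$ as follows. In the horodisks it is the identity in the coordinates $w$. In the bands it is $w=s/y+ix$, with signs chosen to respect labels and orientation. On the remaining compact polygons it is any bi-Lipschitz extension that respects the labels of the sides.

Extend $\pi_\Gamma$ to $\D$ by $\pi_\Gamma\circ\rho_i=r_i\circ\pi_\Gamma$. It collapses each leaf to a point and maps the rest of $\D$ homeomorphically onto $\Int\cK(\Gamma)$. Since $\Gamma$ is discrete, the translates of the circles $C_i$ shrink uniformly with word length. Hence $\pi_\Gamma$ extends continuously to $\overline\D$, with boundary values $\phi_\Gamma$.

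\subsection{Extending the Circle Conjugacy}

Put $m(z)=\overline z^d$. Near a $(d+1)$-st root of unity $\omega$, write $z=\omega\exp(-a\,d^{-x}e^{-iy/2})$, where $a>0$ is a constant chosen below. Then $m$ acts by $(x,y)\mapsto(x-1,-y)$. We call $\{x\geq1,\ |y|\leq\pi/2\}$ the \emph{sector} at $\omega$.

\begin{lem}\label{lem_H}
There is a homeomorphism $H$ of $\overline\D$, independent of $\Gamma$, that equals $\cE_d^{-1}$ on $\T$ and is locally bi-Lipschitz in $\D$. It maps the sectors into the level $0$ horodisks by $w=s+xe^{iy}$. Off the sectors and a compact subset of $\D$, it satisfies $H\circ m=\pmb\rho\circ H$.
\end{lem}

\begin{proof}
Let $I_i$ be the arc of $\T$ inside $\bC_i$. In the coordinate $\log z$, let $\Delta_i\subset\D$ be the open trapezoid with base $I_i$, base angles $\pi/4$ and height $|I_i|/4$. Choose $a$ so that the legs of the trapezoids are $\{x\geq\frac12,\ y=\pm\pi/2\}$. The map $m$ sends $\Delta_i$ onto a similar trapezoid containing all $\Delta_j$ with $j\neq i$. Let $\Delta_{ij}\subset\Delta_i$ be the preimage of $\Delta_j$. On the side of the group, let $\Delta_i'$ be the part of $\D$ inside $\bC_i$ and outside the level $0$ horodisks.

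Define $H$ on the sectors and the legs by the stated formula. Send the top of $\Delta_i$ diffeomorphically to the geodesic part of $\partial\Delta_i'$, and extend $H$ over the remaining compact piece of $\D\setminus\bigcup\Delta_i$. On $\partial\Delta_{ij}$ put $H=\rho_i\circ H\circ m$. Where $\Delta_{ij}$ and $\Delta_i$ share a leg, this agrees with the earlier definition, because $\pmb\rho$ sends $s\pm ix$ to $s\mp i(x-1)$.

The region $\Delta_i\setminus\bigcup_j\overline{\Delta_{ij}}$ is a polygon with $d-1$ vertices on $\T$. Near these vertices put $H=\rho_i\circ H\circ m$, and again extend over the remaining compact piece. All the compact pieces and their targets are piecewise smooth Jordan domains without cusps, so the extensions can be taken bi-Lipschitz.

Finally, define $H$ inside each $\Delta_{ij}$ recursively by the same formula. The nested trapezoids and their images shrink uniformly to points, so $H$ extends to a homeomorphism of $\overline\D$. On $\T$ it conjugates $m$ to $\pmb\rho$ and fixes the roots of unity.
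\end{proof}

\subsection{The Conformal Structure}

We identify $\D$ with $\cB$ by $z\mapsto\phi_p(1/z)$, so that $m$ becomes $p$, and we view $H$ as a map $\cB\to\D$. From now on, leaves, thin parts and their coordinates are carried to $\cB$ by $H^{-1}$. Let $\Theta_k$ be the union of the thin parts of level $k$.

Far out along an end of a level $0$ thin part, $p^2$ acts by $|x|\mapsto|x|-2$, with a compact fundamental domain. So every end of every thin part lies in a Stolz angle, and by Lindel\"of's theorem it converges to the landing point of the corresponding ray. At level $k$ this point belongs to $F_k$.

Let $Z_k$ be the union of $F_k$ and the leaves of level $k$. The sets $Z_k$ are pairwise disjoint finite graphs; let $Z$ be their union. A \emph{class} is a component of some $Z_k$, or a single point outside $Z$. The classes cut out the relation $\sim$ on $\cK$.

\begin{lem}\label{lem_forest}
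We have $\Gamma\in\cU_p$ if and only if no class contains a Jordan curve.
\end{lem}

\begin{proof}
The graph $\cG(p,\Gamma)$ is $Z_0\cup Z_1$ without its isolated points. It therefore suffices to show that if $Z_1$ is a forest, then so is every $Z_k$ with $k\geq1$. A leaf of positive level has both ends in one arc $I_i$. Replace it by the semicircle, in the coordinate $\log z$, over the subarc between its ends. This gives planar graphs $Z_k'\cong Z_k$ with $Z_{k+1}'=p^{-1}(Z_k')$. If $Z_k'$ does not separate the plane, neither does its preimage under $p$.
\end{proof}

Define $P=p$ on $\cK$, and $P=H^{-1}\circ\pmb\rho\circ H$ on $\cB\setminus H^{-1}(\Int\bT)$. By Lemma~\ref{lem_H}, $P$ is continuous, and $P=p$ off $\Theta_0\cup\{G\geq t_0\}$ for some $t_0>0$. Decreasing $t_0$, we may assume that $p$ maps $\Theta_0\cap\{G<t_0\}$ into $\Theta_0$. Let $\mu$ be the Beltrami coefficient of $\pi_\Gamma\circ H$ on $\cB\setminus Z$, extended by zero. It is invariant under $P$.

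Fix $N\geq2$ so large that $G<t_0$ on $\Theta_k$ for all $k\geq N$. If $p$ is tame, we also take $N$ large enough for Definition~\ref{def_tame}. Put
\[
X:=Z_N,\qquad \cA:=\{G\geq t_0\}\cup\bigcup_{k<N}(\Theta_k\cup F_k).
\]
Then $\cA$ is compact and forward invariant under $p$, and $P=p$ off $\cA$. Moreover
\[
X\cap\cA=\emptyset,\qquad p(X)\subset\cA,\qquad p^{-k}(X)=Z_{N+k}.
\]
In particular, every pullback of a set disjoint from $\cA$ is disjoint from $\cA$.

We now measure depth in the thin parts. Near $\zeta\in F_0$, let $h(z)=\log(1/|z-\zeta|)$ if $\zeta$ is repelling. Let $h(z)=|z-\zeta|^{-\nu}$ if $\zeta$ is parabolic with $\nu$ attracting petals for $p^2$. Extend $h$ to a function $h\geq1$ that is locally Lipschitz off $F_0$.

Let $\hat h=\max(h,1/|y|)$ in the level $0$ bands, and $\hat h=h$ elsewhere. This function is infinite on $Z_0$ and locally Lipschitz off $Z_0$. The \emph{depth} is defined by $\tau=\hat h\circ P^k$ on $\Theta_k$, and $\tau=1$ off the thin parts.

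\begin{lem}\label{lem_depth}
\begin{enumerate}
\item Off $\cA$, both $\mu$ and $\tau$ are invariant under $p$. The dilatation of $\mu$ is bounded on each set $\{\tau\leq R\}$.
\item If $O$ is a neighborhood of $Z_k$, then $\tau$ is bounded on $\Theta_k\setminus O$. If $O$ is a neighborhood of $X$, then $\tau$ is bounded on $\bigcup_{k\geq N}\Theta_k\setminus\bigcup_{j\geq0}p^{-j}(O)$.
\item $\cD_\mu(\hat h;\Theta_0\cap\{\hat h\leq R\})\lesssim R^2$ for $R\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Invariance and (2) follow from the definitions. Every orbit in $\cB$ enters $\cA$, and $\cA\cap\cB\cap\{\tau\leq R\}$ is relatively compact in $\cB\setminus Z$. This gives (1).

For (3), apply the inverse branch of $p^2$ at $\zeta$ repeatedly to a fundamental domain of an end. The asymptotics of the Koenigs or Fatou coordinate show that along the end $h\asymp|x|$, and that $h$ has bounded gradient in $(x,y)$. In a sector, $(x,y)$ are polar coordinates for the structure $\mu$, so the integral is
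\[
\iint(xh_x^2+x^{-1}h_y^2)\,dx\,dy\lesssim R^2 .
\]
In a band, the integrand is $sy^{-2}\hat h_x^2+s^{-1}y^2\hat h_y^2\lesssim y^{-2}$. It is integrated over a region where $|x|\lesssim R$ and $|y|\geq1/R$, which again gives $O(R^2)$.
\end{proof}

\begin{definition}\label{def_admissible}
A sequence of Beltrami coefficients $\mu_n$, each with $\|\mu_n\|_\infty<1$, is \emph{admissible} if each $\mu_n$ is invariant under $p$ off $\cA$, and $\mu_n\to\mu$ uniformly on every set $\{\tau\leq R\}$.
\end{definition}

The truncations $\mu\mathbf 1_{\{\tau\leq n\}}$ form an admissible sequence.

\section{Pullbacks of Bounded Degree}\label{sec_pullbacks}

In this section and the next, $p$ is tame and $\Gamma\in\cU_p$, so that $X$ is a finite forest. Our goal here is to cover the preimages of a small neighborhood of $X$ by two sparse families.

Put $D_0=2^{d-1}$ and $D=D_0^2$. For a pullback $W$ of order $k$, write $W_j=p^{k-j}(W)$, which is a pullback of order $j$. A proper map between simply connected domains with $e$ critical points has degree $1+e\leq2^e$. Hence, for pullbacks of bounded simply connected domains:
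\begin{equation}\label{eq_twice}
\text{if }\deg W>D_0,\text{ then a critical point lies in }W_i\cap W_j\text{ for some }1\leq j<i\leq k.
\end{equation}

\subsection{Nice Neighborhoods}

We first pass from the vertices of $X$ to the whole forest.

\begin{lem}\label{lem_shrink}
There is a neighborhood $O$ of $X$, with $\overline O\cap\cA=\emptyset$, such that any pullbacks $W_i$ of $O$ of positive order with $\dist(W_i,X)\to0$ satisfy $\diam W_i\to0$.
\end{lem}

\begin{proof}
Cover $X$ by finitely many disks with closures disjoint from $\cA$, of two kinds. The \emph{vertex disks} are disjoint, are centered at the points of $F_N$, and lie in the neighborhood given by tameness. The other disks are relatively compact in $\cB$.

Pullbacks of these disks of positive order that approach $X$ have orders tending to infinity, since the forward orbit of $X$ lies in $\cA$. So they approach $F_N$. We claim that they shrink. For a disk in $\cB$, this holds because its pullbacks have bounded hyperbolic diameter in $\cB$ and approach $\cJ$. For a vertex disk, their images under $p^N$ shrink by tameness, and $p^N$ is finite-to-one.

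A homeomorphism of the plane makes $X$ polygonal. So there is an integer $M$ such that $X$ has arbitrarily thin neighborhoods $O$ which have Jordan components and are unions of $M$ connected open sets, each inside one of our disks. Call a connected union of at most $MD_0$ pullbacks of the disks, all of positive order, a \emph{short chain}. Arguing link by link, we see that short chains which approach $X$ shrink. Take $O$ so thin that every short chain meeting $O\cap\cK$ lies in a vertex disk.

It suffices to show that every pullback $W$ of $O$ of order $k\geq1$ lies in a short chain. We use induction on $k$. The assertion is clear if $\deg W\leq D_0$. Otherwise let $c\in W_i\cap W_j$ be as in \eqref{eq_twice}. Then $W_{i-j}$ contains $p^j(c)\in O\cap\cK$. Since $1\leq i-j<k$, the inductive hypothesis puts $W_{i-j}$ in a vertex disk. So $W$ lies in a single pullback of that disk, of positive order.
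\end{proof}

Fix a neighborhood $O_1\subset O$ of $X$ so small that every pullback of $O$ of positive order that meets $O_1$ lies in $O$.

\begin{definition}
A neighborhood $V\Subset O_1$ of $X$ is \emph{nice} if its components are simply connected, each of them contains exactly one component of $X$, and $p^k(\partial V)\cap O_1=\emptyset$ for all $k\geq1$.
\end{definition}

\begin{lem}
Every neighborhood of $X$ contains a nice one.
\end{lem}

\begin{proof}
We claim that a connected union of finitely many pullbacks of $O_1$, with least order $k$, lies in a pullback of $O$ of order $k$. We use induction on the number of sets. Applying $p^k$, we may assume that $k=0$. Remove the sets of order $0$. Each connected cluster that remains meets $O_1$, and by induction it lies in a pullback of $O$ of positive order. So it lies in $O$, which proves the claim.

It follows that every component of $\bigcup_{k\geq1}p^{-k}(O_1)$ lies in a pullback of $O$ of positive order. Take a thin neighborhood of $X$, adjoin all such components that meet it, and fill in the holes. By Lemma~\ref{lem_shrink} the result is again a thin neighborhood of $X$. Its boundary misses $\bigcup_{k\geq1}p^{-k}(O_1)$.
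\end{proof}

If $V,V'$ are nice, then a pullback of $V$ of positive order that meets $V'$ is compactly contained in $V'$. In particular, two pullbacks of $V$ are either disjoint or nested. Note also that $\partial V$ misses $Z$.

For each critical point $c$ whose orbit enters $V$, let $v_c=p^{k_c}(c)$ with $k_c\geq1$ minimal such that $v_c\in V$. Let $U_c$ be the pullback of $V$ of least positive order that contains $v_c$, or the empty set if there is none. Put $U(V)=\bigcup_cU_c$. Then $U(V)\Subset V\setminus X$. By nesting, a pullback of $V$ of positive order that meets $U_c$ lies in $U_c$.

\begin{lem}\label{lem_entry}
Let $V$ be nice. Suppose that $p^k(z)\in V$ and that $p^t(z)\notin U(V)$ for $0<t<k$. Then the pullback $W$ of $V$ of order $k$ containing $z$ has degree at most $D_0$.
\end{lem}

\begin{proof}
Otherwise let $c\in W_i\cap W_j$ be as in \eqref{eq_twice}. Then $k_c\leq j$, and $W_{i-k_c}$ contains $v_c$, so it lies in $U_c$. But it also contains $p^t(z)$ for $t=k-i+k_c$, and $0<t<k$.
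\end{proof}

\subsection{Two Families of Pieces}

An \emph{inner domain} of a nice $V$ is a neighborhood $V^-\Subset V$ of $X$ that meets each component of $V$ in a Jordan domain. Given $V^-$, let $\cW(V)$ be the family of pullbacks $W$ of $V^-$ such that the pullback $\widehat W\supset W$ of $V$ of the same order has degree at most $D$. We call its members \emph{pieces}. For $A\subset V^-$, the \emph{core over $A$} of a piece $W$ of order $k$ is $W\cap p^{-k}(A)$.

\begin{lem}\label{lem_pieces}
The family $\cW(V)$ is sparse. A piece $W$ satisfies $\diam W\lesssim\dist(z,W)$ whenever $z\notin\widehat W$, or $z$ has hyperbolic distance at least $1$ from $W$ in $\widehat W$.
\end{lem}

\begin{proof}
By the pullback law and Gr\"otzsch's inequality, $W$ has bounded hyperbolic diameter in $\widehat W$. Put $Q=V^-\cap\{t<G<dt\}$, with $t$ so small that $Q$ meets every component of $V^-$. The cores over $Q$ are pairwise disjoint, since cores of different orders lie at different potentials. By the Schwarz lemma, each contains a hyperbolic disk of $\widehat W$ of definite radius. Both assertions now follow from Koebe's distortion theorem.
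\end{proof}

The constants depend only on $D$, the hyperbolic diameters of the components of $V^-$ in $V$, and the radii of hyperbolic disks contained in $Q$.

We now fix nice neighborhoods $V_0\Subset V$, put
\[
Y:=V_0\cup U(V),
\]
and fix an inner domain $V^-$ containing $\overline Y$. By construction,
\begin{equation}\label{eq_Y}
\text{a pullback of $V$ of positive order that meets $Y$ lies in $Y$.}
\end{equation}
In particular $\partial Y$ misses $Z$. Applying Lemma~\ref{lem_entry} at the first entry to $Y$, we see that the cores over $Y$ of the pieces in $\cW(V)$ cover $\bigcup_{k\geq0}p^{-k}(Y)$.

These cores are not small enough for our purposes. A smaller neighborhood $V'$ has small exceptional sets $U_c$, but they may lie close to $\partial V'$, where there is no Koebe space. We recover that space by following them to their next visit to $Y$.

\begin{lem}\label{lem_return}
Let $V'\subset V_0$ be nice. There is a set $E(V')\subset Y$, which is a union of at most $d-1$ pullbacks of $V'$, with the following property. Suppose that $t$ is the least positive integer with $p^t(z)\in U(V')$. Then there is a least $k>t$ with $p^k(z)\in Y$, and $p^k(z)\in E(V')$. The pullback of $V$ of order $k$ containing $z$ has degree at most $D$ and lies in a pullback of $V'$. Moreover, $k-t\to\infty$ uniformly as $V'$ shrinks to $X$.
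\end{lem}

\begin{proof}
Let $U_c$ be one of the sets that make up $U(V')$. Let $l\geq1$ be minimal such that $p^l(U_c)$ meets $Y$; it is at most the order of $U_c$. By \eqref{eq_Y}, $p^l(U_c)\subset Y$. Let $E(V')$ be the union of these images.

By Lemma~\ref{lem_entry} for $V$, the pullback of $V$ of order $l$ containing $U_c$ has degree at most $D_0$. It meets $V'$, so it lies in $V'$. By Lemma~\ref{lem_entry} for $V'$, the pullback of $V'$ of order $t$ containing $z$ has degree at most $D_0$. Composing gives the assertions with $k=t+l$. Finally, $l\to\infty$ because the forward orbit of $X$ lies in $\cA$.
\end{proof}

Given a nice $V'\subset V_0$, choose an inner domain of $V'$ and a nice $V''$ compactly contained in that inner domain. We use two families.
\begin{itemize}
\item \emph{Type I} pieces are the members of $\cW(V')$, with their cores over $V''$.
\item \emph{Type II} pieces are the members of $\cW(V)$ produced by Lemma~\ref{lem_return}, with their cores over $E(V')$.
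\end{itemize}
By Lemmas~\ref{lem_entry} and~\ref{lem_return}, these cores cover $\bigcup_{k\geq0}p^{-k}(V'')$, and every piece of either type lies in a pullback of $V'$. The sparseness constant for type II does not depend on $V'$, and the one for type I does not depend on $V''$.

\begin{lem}\label{lem_null}
For each $\varepsilon>0$, only finitely many classes have diameter greater than $\varepsilon$. If no class meets both of two compact sets, and $V'$ is small enough, then no pullback of $V'$ meets both.
\end{lem}

\begin{proof}
For small $V'$, the type II pieces have large order, and hence diameter less than $\varepsilon$. So do all but finitely many type I pieces. By \eqref{eq_Y}, a pullback of $V''$ lies entirely in a type II piece, or in a type I piece of its own order. Thus all pullbacks of $V''$ of sufficiently large order have diameter less than $\varepsilon$. This gives the first assertion. For the second, note also that the finitely many pullbacks of lower order shrink to classes as the neighborhood shrinks to $X$.
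\end{proof}

\section{Convergence of the Surgery}\label{sec_convergence}

Fix three periodic points in $\cJ\setminus F_0$. Let $(\mu_n)$ be admissible, and let $\Psi_n$ be the integrating maps that fix these points. We write $\cp_n$ for $\cp_{\Psi_n}$, and put
\[
\lambda_n:=\cp_n(Y,V^-)<\infty .
\]
All inequalities involving $n$ are asserted for $n$ sufficiently large. Off $\cA$, the map $\Psi_n\circ p\circ\Psi_n^{-1}$ is anti-holomorphic. So the pullback law applies to $\cp_n$ on pullbacks of sets disjoint from $\cA$.

\subsection{Capacity Estimates}

The first two lemmas show that the cores have small capacity compared with $1+\lambda_n$.

\begin{lem}\label{lem_vertex}
For every $k\geq0$, every neighborhood $B$ of $Z_k$ and every $\eta>0$, there is a neighborhood $A$ of $Z_k$ with $\cp_n(A,B)\leq\eta(1+\lambda_n)$.
\end{lem}

\begin{proof}
For $k\geq N$, the assertion follows from the one for $k-1$ by the pullback law. So let $k<N$. Put $f=\hat h\circ P^k$ on a small neighborhood of $Z_k$ that misses $\Theta_j$ for all $j<N$ with $j\neq k$. The sets $B_R=\{f>R\}$ form a neighborhood basis of $Z_k$. By the series law, it suffices to find $b>1$ such that
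\begin{equation}\label{eq_ring}
\cp_n(B_{bR},B_R)\lesssim1+\lambda_n
\end{equation}
for all large $R$, with a constant independent of $R$.

We apply Lemma~\ref{lem_shortcut} to $\cW(V)$ with the cores over $Y$. These have capacity at most $D\lambda_n$ in their pieces. Let $u$ be $(f-R)/((b-1)R)$ truncated to $[0,1]$, and extended by zero.

Near a point $q\in F_k$ and off $\Theta_k$, we have $f=h\circ p^k$. Writing $r=|z-q|$, we have one of the two estimates
\begin{equation}\label{eq_local}
f\asymp\log(1/r),\quad|\nabla f|\lesssim1/r,\qquad\text{or}\qquad f\asymp r^{-e},\quad|\nabla f|\lesssim f/r,
\end{equation}
where $e$ is a positive integer. They correspond to the repelling and parabolic cases.

Pieces avoid $\Theta_k\cup F_k$. So a piece that meets $B_R$ does so near some $q\in F_k$, and by Lemma~\ref{lem_pieces}, $r$ varies on it by a bounded factor. Hence so does $f$. If $b$ exceeds the latter factor, then no piece meets both $B_{bR}$ and the complement of $B_R$.

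By Lemma~\ref{lem_sparse}, the pieces that meet a dyadic annulus $r\asymp t$ satisfy $\sum g_W^2(\diam W)^2\lesssim t^2$. Consider those on which $u$ is not constant. In the repelling case they meet $O(R)$ dyadic annuli, and $\osc_Wu\lesssim\diam W/(Rt)$. In the parabolic case they meet $O(1)$ dyadic annuli, and $\osc_Wu\lesssim\diam W/t$. In both cases $\sum g_W^2(\osc_Wu)^2\lesssim1$.

It remains to bound the Dirichlet integral on the complement $S$ of the cores. On $\Theta_k$, the $\mu$-integral of $u$ is $O(1)$ by Lemma~\ref{lem_depth}(3), since $P$ preserves $\mu$. On $(S\cap B_R)\setminus\Theta_k$, the depth is bounded independently of $R$ by Lemma~\ref{lem_depth}(2). So the dilatation is bounded there, and the integral is $O(1)$ by \eqref{eq_local}. Finally, $\tau$ is bounded on $S\cap\{R\leq f\leq bR\}$, so $\cD_{\mu_n}(u;S)\to\cD_\mu(u;S)$. This proves \eqref{eq_ring}.
\end{proof}

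\begin{lem}\label{lem_cores}
Let $\eta>0$. If $V'$ is small enough, then every type II core satisfies $\cp_n(W^\circ,W)\leq\eta(1+\lambda_n)$. Given $V'$ and $\eta'>0$, if $V''$ is small enough, then every type I core satisfies $\cp_n(W^\circ,W)\leq\eta'(1+\lambda_n)$.
\end{lem}

\begin{proof}
The second assertion follows from Lemma~\ref{lem_vertex} and the pullback law. For the first, it suffices by subadditivity and the pullback law to make $\cp_n(E,V^-)/(1+\lambda_n)$ uniformly small over all pullbacks $E\subset Y$ of $V'$.

Fix a large integer $M$. Choose nice neighborhoods $V_0\supset V_1\supset\dots\supset V_M$ with $V_{i+1}\cap U(V_i)=\emptyset$ for $1\leq i<M$. Then take $V'$ so small that $\cp_n(V',V_M)\leq(1+\lambda_n)/M$. Let $E\subset Y$ be a pullback of $V'$ of order $k$, and let $z\in E$.

Suppose first that for some $i\geq 1$ the points $p^t(z)$, $0<t<k$, avoid $U(V_i)$. Then the pullback of $V_i$ of order $k$ containing $E$ has degree at most $D_0$. It lies in $Y$ by \eqref{eq_Y}. So $\cp_n(E,V^-)\leq D_0(1+\lambda_n)/M$.

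Otherwise, Lemma~\ref{lem_return} gives for each $i=1,\dots,M$ a piece in $\cW(V)$, of order between $1$ and $k$, whose core over $Y$ contains $z$. The sets $U(V_i)$ are disjoint subsets of $Y$, so the orbit of $z$ enters them at distinct times. Its next visits to $Y$ are then distinct as well, and so are the orders of the $M$ pieces. Arrange the pieces by increasing order. By \eqref{eq_Y}, the first lies in $Y$, each later one lies in the core of its predecessor, and $E$ lies in the core of the last. The series law gives $\cp_n(E,V^-)\leq D\lambda_n/M$.
\end{proof}

\begin{prop}\label{prop_bounded}
The sequence $\lambda_n$ is bounded. More generally, let $B\subset V$ be open and $A\Subset B$, and suppose that no class meets both $\overline A$ and $\Ch\setminus B$. Then $\cp_n(A,B)$ is bounded.
\end{prop}

\begin{proof}
Fix a Lipschitz function $u:\Ch\to[0,1]$ with $u=1$ on $A$ and $u=0$ off $B$. We apply Lemma~\ref{lem_shortcut} to the pieces of types I and II. If $V'$ is small, then by Lemma~\ref{lem_null} no piece meets both $A$ and $\Ch\setminus B$.

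By Lemma~\ref{lem_sparse}, the sum $\sum g_W^2(\osc_Wu)^2$ over type II is bounded independently of $V'$. The sum over type I is finite and independent of $V''$. Using Lemma~\ref{lem_cores}, we choose first $V'$ and then $V''$ so that each of the two families contributes at most $\frac14(1+\lambda_n)^{1/2}$.

On the part of $\overline V$ outside the cores, $\tau$ is bounded by Lemma~\ref{lem_depth}(2). So the Dirichlet term is bounded independently of $n$, and
\[
\cp_n(A,B)^{1/2}\leq\mathrm{const}+\tfrac12(1+\lambda_n)^{1/2}.
\]
Since $\partial Y$ misses $Z$, we may take $(A,B)=(Y,V^-)$. As $\lambda_n$ is finite, this bounds $\lambda_n$. The general assertion then follows from the same inequality.
\end{proof}

\begin{prop}\label{prop_zero}
For every class, every neighborhood $B$ of it and every $\eta>0$, the class has a neighborhood $A$ with $\cp_n(A,B)\leq\eta$.
\end{prop}

\begin{proof}
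For classes in $Z$, this follows from Lemma~\ref{lem_vertex} and Proposition~\ref{prop_bounded}. Near a point outside $\cJ\cup Z$, the dilatations are uniformly bounded. So let $z_0\in\cJ\setminus Z$. By the series law, it suffices to find arbitrarily small pairs of neighborhoods of $z_0$ with uniformly bounded capacity.

\smallskip
\noindent\emph{Case 1.} Suppose that there are a nice $V_*\subset V$ and a compact set $A_*\subset V_*$ such that, for infinitely many $k$, we have $p^k(z_0)\in A_*$ and the corresponding pullback of $V_*$ has degree at most $D$.

Take an inner domain $B_1\supset A_*$ of $V_*$. Since $\partial V_*$ misses $Z$, Lemma~\ref{lem_null} shows that the classes meeting $\overline{B_1}$ have compact union in $V_*$. Let $B_2$ be an inner domain containing this union. By Proposition~\ref{prop_bounded}, $\cp_n(B_1,B_2)$ is bounded. Pull the pair $(B_1,B_2)$ back to $z_0$ at the given times. The capacities grow by a factor of at most $D$, and the pullbacks shrink to $z_0$ by Lemma~\ref{lem_pieces}.

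\smallskip
\noindent\emph{Case 2.} Otherwise, Lemma~\ref{lem_pieces} and the Schwarz lemma show that in each family $\cW(V_*)$, all but finitely many pieces satisfy
\begin{equation}\label{eq_far}
\diam W\leq b\dist(z_0,W),
\end{equation}
with $b$ depending on the family. Take $V'$ so small that all type II pieces satisfy \eqref{eq_far}. As $z_0\notin Z$, we can take $V''$ so small that the cores of the finitely many exceptional type I pieces stay away from $z_0$. Discard those pieces, and let $b$ be the larger of the two constants.

The remaining cores have bounded capacity in their pieces, and near $z_0$ the depth is bounded outside them. For small $t$, consider the disks about $z_0$ of radii $t$ and $(b+2)t$. By \eqref{eq_far}, no piece meets both the smaller disk and the exterior of the larger one. Also, the pieces that meet the larger disk, and the pieces that meet those, lie within distance $O(t)$ of $z_0$. Apply Lemmas~\ref{lem_sparse} and~\ref{lem_shortcut} with a radial function $u$ satisfying $|\nabla u|\leq1/t$. This bounds the capacity of the pair of disks independently of $t$ and $n$.
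\end{proof}

\subsection{The Limit Map}

\begin{thm}\label{thm_limit}
The maps $\Psi_n$ converge uniformly to a surjection $\Psi:\Ch\to\Ch$ whose fibers are exactly the classes. The limit is the same for all admissible sequences.
\end{thm}

\begin{proof}
\emph{Compactness and fibers.} Each class has arbitrarily thin Jordan neighborhoods $B$, and these omit at least two of the three normalizing points. So the continua $\Psi_n(\Ch\setminus B)$ have definite diameter. Let $A$ be a connected neighborhood given by Proposition~\ref{prop_zero}. By Teichm\"uller's modulus estimate, $\Psi_n(A)$ has small diameter if $\eta$ is small. Thus the $\Psi_n$ are equicontinuous, and any subsequential limit $\Psi$ is a surjection that is constant on classes.

Suppose that $\Psi$ takes the same value on a class and at a point $z$ outside it. Choose $B$ as above with $z\notin B$. Along the subsequence, the distance between $\Psi_n(A)$ and $\Psi_n(\Ch\setminus B)$ tends to zero, while $\cp_n(A,B)$ stays bounded. Teichm\"uller's estimate forces $\diam\Psi_n(A)\to0$, so $\Psi$ is constant on $A$. Hence a fiber containing two classes is open. Being closed as well, it would be the whole sphere, contrary to the normalization.

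\smallskip
\noindent\emph{Uniqueness.} A subsequence of an admissible sequence is admissible. So let $\Psi=\lim\Psi_n$ and $\Psi'=\lim\Psi_n'$ come from two admissible sequences. Then $\chi=\Psi'\circ\Psi^{-1}$ is an orientation-preserving homeomorphism. We show that it is M\"obius, and hence the identity. For this purpose we may renormalize by a convergent sequence of M\"obius maps, so that $\Psi_n(\infty)=\infty$.

The images under $\Psi_n$ of the families $\cW(V)$ and $\cW(V')$ are sparse, uniformly in $n$. Indeed, the proof of Lemma~\ref{lem_pieces} applies to $\Psi_n\circ p\circ\Psi_n^{-1}$. The hyperbolic diameters in it are bounded by Proposition~\ref{prop_bounded}. The domains $\Psi_n(V)$ are uniformly bounded, and $\Psi_n(Q)$ contains a fixed disk in each component, because $\Psi$ is a homeomorphism on $\cB\setminus Z$.

Let $A$ be a closed Jordan domain inside a bounded Jordan domain $B$ whose closure misses the finite set $\Psi(Z_0\cup\dots\cup Z_{N-1})$. Let $u:\Ch\to[0,1]$ be smooth, equal to $1$ near $A$, and compactly supported in $B$. Choose compact neighborhoods $A_1$ of $A$ and $A_0$ of $\Ch\setminus B$ such that $u=i$ near $A_i$.

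Apply Lemma~\ref{lem_shortcut} to the map $\Psi_n'\circ\Psi_n^{-1}$, the function $u$, the two sets $\Psi_n(\Psi^{-1}(A_i))$, and the $\Psi_n$-images of the pieces of types I and II. By Lemma~\ref{lem_null}, no piece meets both sets if $V'$ is small. By Lemmas~\ref{lem_sparse} and~\ref{lem_cores} and Proposition~\ref{prop_bounded}, we can choose $V'$ and then $V''$ to make the contribution of the pieces arbitrarily small.

Outside the cores, $\tau$ is bounded on $\Psi_n^{-1}(\operatorname{supp}u)$, uniformly in $n$. So the dilatation of $\Psi_n'\circ\Psi_n^{-1}$ tends to $1$ uniformly on the set that contributes to the Dirichlet term. For large $n$, the sets $\Psi_n'(\Psi^{-1}(A_1))$ and $\Psi_n'(\Psi^{-1}(A_0))$ contain $\chi(A)$ and $\chi(\Ch\setminus B)$ respectively. Therefore
\[
\cp(\chi(A),\chi(B))\leq\int|\nabla u|^2 .
\]
Taking the infimum over $u$ and using symmetry, we find $\cp(\chi(A),\chi(B))=\cp(A,B)$. By the ring definition of quasiconformality \cite[\S I.7]{LV73}, $\chi$ is conformal off a finite set. So it is M\"obius.
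\end{proof}

\section{Conformal Matings and Their Parameter Space}\label{sec_mating}

We can now state and prove the result from which Theorems~\ref{thmA} and~\ref{thmB} will follow.

\begin{thmx}\label{thmC}
Let $p$ be tame. Then every $\Gamma\in\cU_p$ can be conformally mated with $p$, and the matings $\sigma_\Gamma$ can be chosen so that $\Gamma\mapsto\sigma_\Gamma$ is continuous and injective on $\cU_p$.
\end{thmx}

\begin{proof}[Proof of Existence]
Let $\Psi=\Psi_\Gamma$ be the limit in Theorem~\ref{thm_limit}. It is conformal on $\Int\cK$, and locally quasiconformal with coefficient $\mu$ on $\cB\setminus Z$. Put
\[
\psi_p=\Psi|_\cK,\qquad\psi_\Gamma=\Psi\circ(\pi_\Gamma\circ H)^{-1}\ \text{ on }\Int\cK(\Gamma).
\]
Then $\psi_\Gamma$ is a conformal bijection onto $\Ch\setminus\psi_p(\cK)$. Condition (1) of Definition~\ref{def_mating} holds because the fibers of $\Psi$ are the classes.

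The map $\Psi\circ H^{-1}$ is constant on leaves, and it extends continuously to the ends of the thin parts with values $\psi_p(L(t))$. If $\cJ$ is locally connected, it extends continuously to $\overline\D$ with these values, and by (F3) it descends to $\cK(\Gamma)$. This gives condition (2).

The map $P$ sends the part of each class in its domain into a class. Indeed, it maps $Z_k$ to $Z_{k-1}$ for $k\geq1$, and it maps the two ends of each closed axis into that axis. The domain of $P$ is compact, and its image under $\Psi$ is $\overline\Omega$. So $\sigma\circ\Psi=\Psi\circ P$ defines a continuous map $\sigma:\overline\Omega\to\Ch$ that satisfies the two functional equations. Off $\psi_p(\cK)$ it is conformally conjugate to $\rho_\Gamma$.

Now consider a class that meets $\cK$ and misses $\cA$. On a fixed disk about its image, the maps $\Psi_n\circ p\circ\Psi_n^{-1}$ are anti-meromorphic for large $n$, and they converge uniformly to $\sigma$. The other classes that meet $\cK$ give finitely many points, which are removable by continuity. This proves condition (3), and we put $\sigma_\Gamma=\sigma$.
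\end{proof}

\begin{proof}[Proof of Continuity]
We first check that the mating does not depend on the choice of $\pi_\Gamma$ on the compact polygons. Two choices $\pi,\pi'$ give a homeomorphism $\chi=H^{-1}\circ\pi^{-1}\circ\pi'\circ H$ of $\cB$, which we take to be the identity on the leaves. It is the identity on all thin parts, and it commutes with $p$ off a compact subset of $\cB$. So it is quasiconformal and moves points a bounded hyperbolic distance.

Extended by the identity on $\cK$, the map $\chi$ is therefore a homeomorphism of $\Ch$. By the Bers--Rickman gluing lemma (see \cite[Chapter~I, Lemma~2]{DH85}), it is quasiconformal, with $\overline\partial\chi=0$ almost everywhere on $\cK$. It pulls the truncations of $\mu$ back to the truncations for the other choice. Thus $\Psi$ is replaced by $\Psi\circ\chi$, and $\psi_p,\psi_\Gamma$ are unchanged.

Let $\Gamma_n\to\Gamma$ in $\cU_p$. For large $n$, every axis of $\Gamma_n$ is an axis of $\Gamma$. The circles converge, and so do the coordinates $w$ at the tangencies that persist. We may therefore choose $\pi_{\Gamma_n}$ so that the dilatation of $\pi_{\Gamma_n}\circ\pi_\Gamma^{-1}$ tends to $1$ uniformly on compact subsets of $T(\Gamma)$ minus its vertices. In the half-strips at the cusps, this map is conformal by definition. Hence the coefficients $\mu_{\Gamma_n}$ converge to $\mu_\Gamma$ uniformly on each set $\{\tau_\Gamma\leq R\}$.

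Truncate $\mu_{\Gamma_n}$ at a depth $R_n\geq n$ so large that its integrating map is within $1/n$ of $\Psi_{\Gamma_n}$. These truncations form an admissible sequence for $\Gamma$. By Theorem~\ref{thm_limit}, $\Psi_{\Gamma_n}\to\Psi_\Gamma$ uniformly. The graph of $\sigma_\Gamma$ is the image of the graph of $P$ under $\Psi_\Gamma\times\Psi_\Gamma$, and its sides are the $\Psi_\Gamma$-images of fixed arcs. Neither $P$ nor these arcs depend on $\Gamma$, so $\sigma_{\Gamma_n}\to\sigma_\Gamma$.
\end{proof}

\begin{proof}[Proof of Injectivity]
Suppose that $\sigma_\Gamma=\sigma_{\Gamma'}$, with the same labeled sides. Then $\psi_{\Gamma'}^{-1}\circ\psi_\Gamma$ maps $\Int T(\Gamma)$ conformally onto $\Int T(\Gamma')$. It extends to the closure of each component and preserves the labels of the sides. Two components meet at a double point exactly when they have two labels in common. So the extensions fit together to give a label-preserving homeomorphism $T(\Gamma)\to T(\Gamma')$. By (F1), $\Gamma=\Gamma'$.
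\end{proof}

\begin{prop}\label{prop_necessary}
If $\cJ$ is locally connected and $\Gamma\in\Bers$ can be conformally mated with $p$, then $\Gamma\in\cU_p$.
\end{prop}

\begin{proof}
Define $\Psi=\psi_p$ on $\cK$ and $\Psi=\psi_\Gamma\circ\pi_\Gamma\circ H$ on $\cB$. By Carath\'eodory's theorem and Definition~\ref{def_mating}, this is a continuous surjection of the sphere whose fibers are the classes. As the fibers are connected, the preimage of every connected set is connected. In particular, no class separates the sphere, and Lemma~\ref{lem_forest} applies.
\end{proof}

\section{Tame Anti-Polynomials}\label{sec_tame}

It remains to verify tameness for the maps in Theorems~\ref{thmA} and~\ref{thmB}. For each $\zeta\in F_0$, fix a small closed disk $\Delta_\zeta$ centered at $\zeta$. By the local theory of repelling and parabolic points, we may assume that a point whose $p^2$-orbit stays in $\Delta_\zeta$ either is $\zeta$ or lies in a parabolic basin of $\zeta$.

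\begin{lem}\label{lem_criterion}
Suppose that $p$ is not tame. Let $N\geq1$, and let $O$ be a bounded neighborhood of $F_N$ with $\overline O\cap F_0=\emptyset$. Then some Hausdorff limit of pullbacks of $O$, with orders tending to infinity, contains a point $\zeta\in F_0$ and is not contained in $\Delta_\zeta$.
\end{lem}

\begin{proof}
The failure of tameness gives a limit of pullbacks that is a non-degenerate continuum $S$ containing some $\zeta\in F_0$. The orders tend to infinity, since the orbit of $\zeta$ avoids $\overline O$. So every $p^{2j}(S)$ is a limit of the same kind. The set $S$ misses the parabolic basins of $\zeta$, where orbits converge locally uniformly to $F_0$. Hence some $p^{2j}(S)$ is not contained in $\Delta_\zeta$.
\end{proof}

A map is \emph{backward stable} at $z$ if for every $\varepsilon>0$ there is a neighborhood of $z$ all of whose pullbacks have diameter less than $\varepsilon$. By Lemma~\ref{lem_criterion}, $p$ is tame if it is backward stable at the points of $F_1$.

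\begin{prop}\label{prop_lc}
If $\cJ$ is locally connected, then $p$ is tame.
\end{prop}

\begin{proof}
Blokh and Oversteegen \cite{BO04} proved that a polynomial with locally connected Julia set is backward stable outside any neighborhood of its attracting and neutral cycles. Apply this to $p^2$ at the non-periodic points of $F_1\cup F_2$. It follows that $p$ is backward stable at the points of $F_1$.
\end{proof}

\begin{prop}\label{prop_kiwi}
If $p$ has no irrationally neutral cycle, then $p$ is tame.
\end{prop}

\begin{proof}
We use two theorems about the polynomial $p^2$. Its bounded Fatou components are Jordan domains \cite{RY22}. Also, the fibers of its periodic points in $\cJ$ are trivial \cite{Kiw04}. This means that if $\zeta\in\cJ$ is periodic and $z\in\cJ\setminus\{\zeta\}$, then there is a finite set $E\subset\cJ\setminus\{\zeta,z\}$ of eventually periodic points such that $\zeta$ and $z$ lie in different components of $\cJ\setminus E$.

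Given $E$, let $\Upsilon$ be the union of $E$ and all hyperbolic geodesics of Fatou components, including $\cB$, that land in $E$ at both ends. This is a finite graph. Indeed, finitely many rays land in $E$, and at most one bounded Fatou component has two given points on its boundary.

We claim that $\Upsilon$ separates $\zeta$ from $z$. Consider two points that lie on opposite sides of a partition of $\cJ\setminus E$ into relatively open sets. The plane separation theorem \cite[Chapter~VI]{Why42} gives a Jordan curve that separates them and meets $\cJ$ only in $E$. Each of its arcs in a Fatou component is homotopic there, with fixed ends, to a geodesic or to a point. So $\Upsilon$ separates the two points as well. Since $\Upsilon$ has finitely many complementary components, $\cJ\setminus E$ has finitely many quasi-components. These are therefore its components, and the claim follows.

Next, the closure of the forward orbit of $\Upsilon$ meets $\cJ$ in a finite set. To see this, note that in Riemann coordinates the return map of a periodic Fatou component is a Blaschke product. The ends of our geodesics are eventually periodic points of the circle. A non-tangential end at a periodic point either lies in an attracting petal, or moves within a fixed Stolz angle until it reaches a fixed compact set. Compact sets converge to the attracting or parabolic cycle.

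By compactness, finitely many such graphs separate each $\zeta\in F_0$ from every point of $\cJ\setminus\Int\Delta_\zeta$. Choose $N$ so that $F_N$ misses the closures of their forward orbits. Let $O$ be a small neighborhood of $F_N$ whose closure misses these sets and all periodic points in $F_0$ or in attracting or parabolic cycles. Then pullbacks of $O$ miss the graphs, and their limits with orders tending to infinity lie in $\cJ$. So no such limit joins $\zeta$ to the outside of $\Delta_\zeta$, and $p$ is tame by Lemma~\ref{lem_criterion}.
\end{proof}

\begin{prop}\label{prop_quadratic}
If $d=2$, then $p$ is tame.
\end{prop}

\begin{proof}
By Proposition~\ref{prop_kiwi}, we may assume that $p$ has an irrationally neutral cycle $z_0,\dots,z_{l-1}$. The period $l$ is even, since at an odd period the second return map has non-negative multiplier. The unique critical orbit accumulates on this cycle or on the boundaries of its Siegel disks. So it is infinite, and there is no parabolic cycle.

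Put $f=p^l$. Consider the closed rays fixed by $f$ that share their landing point with another such ray. Their union is invariant under $p$. By the separation theorem of Goldberg and Milnor \cite{GM93}, the points $z_j$ lie in distinct components $R_j$ of its complement.

Let $R'$ be the component of $f^{-1}(R_0)$ containing $z_0$. Then $p^j(R')\subset R_j$ for $0\leq j<l$. So the critical point of $p$ lies in at most one of these sets, and $f:R'\to R_0$ has degree at most $2$. The vertices of $R_0$ are repelling fixed points of $f$, and are not postcritical. Truncating by an equipotential and thickening as in \cite{Mil00}, we obtain a restriction of $f$ of the same degree whose domain is compactly contained in its range. The degree is not $1$, since $z_0$ is not repelling. By the straightening theorem \cite{DH85}, this restriction is conjugate near its filled Julia set to $e^{2\pi i\theta}z+z^2$, with $\theta$ irrational.

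Dudko and Lyubich \cite{DL22} proved that such a quadratic polynomial maps some compact set containing its critical point homeomorphically onto itself. That set contains no strictly preperiodic point. Hence the closure of the critical orbit of $p$ misses $F_1$. All pullbacks of small disks about the points of $F_1$ are therefore univalent, and they are uniformly bounded. So the inverse branches are equicontinuous, and $p$ is backward stable at these points.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
Theorem~\ref{thmA} follows from Theorem~\ref{thmC} and Propositions~\ref{prop_necessary} and~\ref{prop_lc}. Theorem~\ref{thmB} follows from Theorem~\ref{thmC} and Propositions~\ref{prop_kiwi} and~\ref{prop_quadratic}.
\end{proof}

We do not know whether every anti-polynomial with connected Julia set is tame. By Theorem~\ref{thmC}, a positive answer would remove the remaining hypotheses from Theorem~\ref{thmB}.

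\end{document}
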